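\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Z}{\mathbb{Z}}

\title{Near-Optimal Foldings in the Three-Dimensional\\ H-P Model Are NP-Hard to Find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding a minimum energy folding in the H-P (hydrophobic-polar) model has been known to be NP-hard since 1998, and constant-factor approximation algorithms have been known since 1995. These results leave open whether the minimum can be approached arbitrarily closely in polynomial time. We prove that on the cubic lattice it cannot, unless $\mathrm{P}=\mathrm{NP}$. More precisely, there is an $\varepsilon>0$ such that it is NP-hard to determine the optimal number of contacts of a chain of length $n$ to within $\varepsilon n$. The reduction is deterministic and uses the standard two-letter model. It exploits the fact that repeated copies of a random word fold better than independent random words.
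\end{abstract}

\section{Introduction}

According to the thermodynamic hypothesis of Anfinsen~\cite{anfinsen}, the native state of a protein minimizes its energy. Predicting that state is then an optimization problem, and the H-P model of Dill~\cite{dill} is the standard setting in which to ask how hard the problem is. A protein is represented by a string of hydrophobic ($H$) and polar ($P$) nodes. The string is placed on a lattice as a self-avoiding walk, and the goal is to maximize the number of $H$-$H$ contacts. Istrail and Lam~\cite{il} survey the mathematical results.

Exact optimization was proved NP-hard by Berger and Leighton~\cite{bl} in 3D and by Crescenzi et al.~\cite{cgppy} in 2D. It is natural to ask how robust this hardness is. Aichholzer et al.~\cite{abdmss}, in their study of chains with unique optimal foldings, note that the proofs do not survive a requirement of uniqueness, and also that very fine distinctions may be out of place in a model that is itself an approximation. The second concern applies to the hardness results too, since those results are compatible with an efficient algorithm that always achieves any desired fraction of the optimum short of $1$. The known algorithms are much weaker. Hart and Istrail~\cite{hi} achieve asymptotic ratios of $3/8$ in 3D and $1/4$ in 2D, Newman~\cite{newman} achieves $1/3$ in 2D, and Newman and Ruhl~\cite{nr} slightly exceed $3/8$ in 3D.

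Hardness of approximation has been established for other models. The closest result is due to Nayak, Sinclair, and Zwick~\cite{nsz}. Building on work of Paterson and Przytycka~\cite{pp}, they proved MAX~SNP-hardness of string folding on the cubic lattice when the alphabet is a sufficiently large finite set and adjacent equal letters score. Their reduction is randomized, and it does not apply to the H-P model itself. Demaine et al.~\cite{dilu} showed that if the angles of a 2D chain are prescribed, then it is NP-hard to achieve even one contact. As far as we know, no earlier result rules out an approximation scheme for the H-P model on the square or cubic lattice.

In this paper we settle the question in three dimensions. Write $\opt(\sigma)$ for the maximum number of contacts of a chain $\sigma$ on the cubic lattice.

\begin{theorem}\label{main}
There is an $\varepsilon>0$ for which the following problem is NP-hard. Given an H-P chain $\sigma$ of length $n$ and an integer $k$, distinguish the case $\opt(\sigma)\ge k+\varepsilon n$ from the case $\opt(\sigma)\le k$.
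\end{theorem}

\noindent
Consequently, unless $\mathrm{P}=\mathrm{NP}$:
\begin{enumerate}
\item The ground-state energy per monomer cannot be computed in polynomial time, even to a certain fixed precision.
\item Optimal folding has no polynomial-time approximation scheme (Corollary~\ref{noptas}).
\item At low temperature, the partition function cannot be approximated in polynomial time even within an exponential factor (Corollary~\ref{partition}).
\end{enumerate}

We take two ideas from~\cite{nsz}: starting from a problem that is already hard to approximate, and naming objects by codewords that stay dissimilar however they are embedded in space. The difficulty with two letters is that every $H$ node attracts every other, and we do not know how the codewords fold optimally. Our proof avoids having to know. It treats their optimal score as an unknown concave function, and proves only that this function is strictly increasing near zero. The resulting $\varepsilon$ is very small, and we do not estimate it.

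\section{H-P Model}

In this section we fix terminology and record two simple facts.

A \emph{chain} is a string in $\{H,P\}^*$, with nodes numbered from $0$. The points of $\Z^3$ are called \emph{sites}. A \emph{folding}, or \emph{embedding}, of one or more chains places the nodes on distinct sites so that consecutive nodes are lattice neighbours. A site is \emph{even} or \emph{odd} according to the sum of its coordinates. When folding a single chain we may assume that each node has the parity of its site.

A \emph{contact} is a lattice edge between two $H$ nodes that is not a chain edge. As in~\cite{abdmss}, a \emph{missing contact} is a lattice edge that is not a chain edge and has an $H$ node at exactly one end. An $H$ node that is not an endpoint meets four lattice edges other than its chain edges, which gives the first fact.

\begin{fact}\label{count}
In an embedding of chains whose endpoints are all $P$ nodes, twice the number of contacts plus the number of missing contacts equals four times the number of $H$ nodes.
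\end{fact}

Distances are measured in the maximum norm. A \emph{cube of side $a$} is a translate of $\{1,\dots,a\}^3$. A \emph{random $a$-grid} is the standard tiling of $\Z^3$ by such cubes, shifted uniformly at random. Considering each coordinate separately gives the second fact.

\begin{fact}\label{grid}
A set of diameter at most $b$ meets more than one cube of a random $a$-grid with probability at most $3b/a$.
\end{fact}

\section{Random Words and Missing Contacts}

In this section we construct random strings that must miss a constant fraction of their possible contacts. Fix an integer $L$. A \emph{block} is a string
\[
(HP)^a\,P\,(HP)^b\,P\,(HP)^{2L+1-a-b},\qquad 1\le a,b\le L .
\]
A \emph{word} is a single $P$ followed by $u$ blocks. It has odd length $\ell=(4L+4)u+1$, it has $h=(2L+1)u<\ell/2$ nodes of type $H$, and both its endpoints are $P$ nodes. It alternates between $H$ and $P$ except at $2u$ disjoint pairs $PP$, which we call \emph{junctions}. There are $L^{2u}$ words, and a \emph{random word} is a uniform choice among them. Throughout the paper,
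\[
R=\ell^2 .
\]
By Fact~\ref{count}, any $p$ words have at most $2hp$ contacts.

\begin{lemma}\label{random}
There are constants $L$ and $\eta\in(0,1)$ such that the following holds for all large $\ell$ and all $p\ge1$. With probability at least $1/2$, every embedding of $p$ independent random words in a cube of side $R$ has at most $p(2h-2\eta\ell)$ contacts.
\end{lemma}

The idea is that an embedding with few missing contacts gives a short description of its words. Modulo $2$, the pattern of $H$ nodes in one layer of the lattice is determined by the two layers below, except at junctions. Moreover, a constant fraction of the junctions can be located almost for free.

\begin{proof}
Let $J=2up$ be the number of junctions and let $N=p\ell\le(2L+3)J$ be the number of nodes. There are $L^J$ tuples of $p$ words. Call a tuple \emph{good} if it has an embedding in $\{1,\dots,R\}^3$ with at most $\mu J$ missing contacts, where $\mu=\mu(L)\le 1/3$ is chosen below. We show that for large $\ell$ there are at most
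\begin{equation}\label{good}
2^{O(J)}L^{2J/3}
\end{equation}
good tuples. In this proof all constants hidden in $O(\cdot)$ are independent of $L$. Hence for a large enough $L$ at most half of the tuples are good, and Fact~\ref{count} gives the lemma with $\eta=\mu/(8L+12)$.

Fix a good tuple and such an embedding. Let $\chi(v)=1$ if site $v$ holds an $H$ node, and $\chi(v)=0$ otherwise. The \emph{degree} of $v$ is the number of its neighbours $v'$ with $\chi(v')\ne\chi(v)$. Because every site has an even number of neighbours,
\begin{equation}\label{parity}
\deg v\equiv\sum_{v'\text{ neighbour of }v}\chi(v')\pmod 2 .
\end{equation}
Let $F$ be the set of sites that are incident to a missing contact or hold an endpoint of a word. For large $\ell$ we have $|F|\le 2\mu J+2p\le3\mu J\le J$. Let $Y$ be the set of $2J$ sites holding junction nodes. At a site outside $F$, every edge counted by the degree is a chain edge. Therefore a site outside $F$ has degree $0$ if it is empty, degree $1$ if it is in $Y$, and degree $2$ otherwise.

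We describe the tuple in four steps.

\emph{Step 1: the set $F$.} Record the positions of nodes $0,L^2,2L^2,\dots$ of each word. The number of possibilities is at most $R^{3p}(2L^2+1)^{3N/L^2}$, which is $2^{O(J)}$ for large $\ell$. Every site of $F$ is within distance $L^2$ of a recorded site. Thus $F$ is a subset, of size at most $3\mu J$, of a known set of at most $(2L^2+1)^3(2L+3)J$ sites. We choose $\mu$ so small that there are at most $2^J$ such subsets. Record $F$, and record which of its sites have odd degree.

\emph{Step 2: shapes of clusters.} A \emph{cluster} is a connected component of $Y$ in the lattice. It is a union of junctions. Call a cluster \emph{upright} if it is a single junction parallel to the third axis. After renaming the axes, which costs a factor of $3$, at least a third of the single-junction clusters are upright. If there are $J_1$ single-junction clusters, the number of clusters that are not upright is at most
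\[
\tfrac23J_1+\tfrac12(J-J_1)\le\tfrac23J .
\]
Order the sites lexicographically by third, second, and first coordinate. The \emph{root} of a cluster is its first site. Record, in the order of their roots, the shapes up to translation of the clusters that are not upright. A connected set of $j$ sites is traversed by a walk of fewer than $2j$ steps, so there are $2^{O(J)}$ possibilities.

\emph{Step 3: positions of clusters.} Let $e_1,e_2,e_3$ be the unit vectors, and let \emph{layer $t$} consist of the sites with third coordinate $t$. We recover $\chi$ and $Y$ layer by layer, starting below the cube. Suppose that $\chi$ is known on all layers up to $t$, and that the clusters rooted below layer $t$ are known.

For $v$ in layer $t$, let $\tilde\chi(v+e_3)$ be the value obtained for $\chi(v+e_3)$ from~\eqref{parity}, using the recorded parity of $\deg v$ if $v\in F$ and assuming even degree otherwise. This guess is wrong exactly when $v\in Y\setminus F$. We mark two kinds of sites $v$ in layer $t$, both computable from what is known.
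\begin{itemize}
\item $v$ is \emph{flagged} if $v$ or $v+e_3$ is in $F$, or if $\tilde\chi(v+e_3)$ differs from at least three of the five values $\chi(v)$, $\tilde\chi(v+e_3\pm e_1)$, $\tilde\chi(v+e_3\pm e_2)$.
\item $v$ is \emph{near} if it is within distance $2$ of $F$ or of an $H$ node in a layer up to $t$.
\end{itemize}
Over all layers there are $O(LJ)$ near sites. There are at most $2|F|+5|Y|\le12J$ flagged sites. Indeed, suppose that $v,v+e_3\notin F$ and that none of $v$, $v\pm e_1$, $v\pm e_2$ is in $Y$. Then all five guesses are right, and $v$ is not flagged because $\deg(v+e_3)\le2$.

\emph{The root $v$ of an upright cluster is flagged.} We may assume that $v,v+e_3\notin F$. Then $v+e_3$ has degree $1$, and its guess is wrong. The guesses at its four neighbours in the same layer are right, because $v\pm e_1$ and $v\pm e_2$ are not in $Y$. So $\tilde\chi(v+e_3)$ differs from at least four of the five values.

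\emph{Every root $v$ is near.} The node at $v$ has an $H$ neighbour on its word. We may assume that this neighbour is at $v+e_3$ and that $v+e_3\notin F$. Then $v+e_3$ has degree $2$, so there is an $H$ node at $v+e_3-e$ for some $e\in\{e_1,e_2\}$. The site $v-e$ is not in $Y$, because $v$ is a root. If $v-e$ holds an $H$ node or is in $F$, we are done. Otherwise its degree is positive and hence equal to $2$. So it has a second $H$ neighbour, which lies in layer $t$ or $t-1$. In every case $v$ is near.

Number the flagged sites in lexicographic order, and do the same for the near sites. Record the numbers of the flagged sites that are roots of upright clusters, and the numbers of the near sites that are roots of other clusters. The first set has at most $2^{12J}$ possibilities. The second consists of at most $2J/3$ numbers out of $O(LJ)$, so it has $2^{O(J)}L^{2J/3}$ possibilities. These data identify the clusters rooted in layer $t$. Then $Y$ is known on layer $t$, and correcting the guesses gives $\chi$ on layer $t+1$.

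\emph{Step 4: the words.} Follow each word from its recorded first site. At sites of $F\cup Y$, record the direction of the next step; there are at most $6^{3J}$ possibilities. At any other site of the word, the two chain edges are the two edges across which $\chi$ changes, so the next step is forced. The values of $\chi$ along the way spell the word. This proves~\eqref{good}.
\end{proof}

\section{Repeated Words in a Cube}

In this section we show that repeating a word gives a definite advantage, and we measure that advantage by a concave function. Fix $L$ and $\eta$ from Lemma~\ref{random}, and fix a power of four $M\ge4/\eta^2$. From now on asymptotic notation refers to $\ell\to\infty$, unless stated otherwise.

A \emph{copy} is an occurrence of a word together with a prescribed parity. A \emph{packing} of a set of copies consists of
\begin{itemize}
\item an embedding of the copies in a cube of side $R$, with each copy starting on a site of its prescribed parity, and
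\item for each endpoint of each copy, an \emph{escape path} in the cube from that endpoint to a boundary site of the cube.
\end{itemize}
The escape paths must be disjoint from each other and, apart from their first sites, from the copies. They may have length zero. A \emph{cell} is a set of copies that has a packing; this property does not depend on which words are used. The \emph{score} of a cell is the maximum number of contacts in a packing.

\begin{fact}\label{lipschitz}
A cell has at most $R^3$ copies and score at most $R^3$. Deleting a copy leaves a cell and lowers the score by at most $2\ell$. Changing the word of a copy changes the score by at most $2\ell$.
\end{fact}
\begin{proof}
A cell with $p$ copies has score at most $2hp\le p\ell\le R^3$. For the other claims, keep the same packing and note that one copy takes part in at most $4h\le2\ell$ contacts.
\end{proof}

A \emph{group} is a set of at most $M$ copies that are required to carry the same word. It has \emph{kind} $(a,b)$ if it has $a$ even and $b$ odd copies. When a cell is divided into groups, its \emph{type} is the vector counting its groups of each kind. Its \emph{mean score} is its expected score when the groups receive independent random words. The mean score depends only on the type.

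\begin{fact}\label{extremes}
A cell consisting of $p$ groups of size one has mean score at most $p(2h-\eta\ell)$. A single group of kind $(M/2,M/2)$ is a cell with score at least $M(2h-\eta\ell/2)$.
\end{fact}
\begin{proof}
The first claim follows from Lemma~\ref{random} and Fact~\ref{count}. For the second, lay the copies straight and parallel, with their first nodes forming a $\sqrt M\times\sqrt M$ square. Half of these first sites are even, and the escape paths can continue straight. Each of the $2\sqrt M(\sqrt M-1)$ adjacent pairs of copies makes $h$ contacts, for a total of $M(2h-2h/\sqrt M)$.
\end{proof}

Let $y$ be a vector of nonnegative integers indexed by kinds, and take $y_\kappa$ groups of each kind $\kappa$. A \emph{plan} for $y$ partitions all their copies into cells. A plan may split a group among several cells, in which case each part counts as a group of its cell. The \emph{value} of a plan is the sum of the mean scores of its cells. Let $U(y)$ be the maximum value of a plan.

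Clearly $U(y+y')\ge U(y)+U(y')$, and $U(y)$ is at most $\ell$ times the number of copies. So for rational $y\ge0$ we may define
\[
\Psi(y)=\lim_t U(ty)/t=\sup_t U(ty)/t,
\]
where $t$ ranges over the positive integers for which $ty$ is integral. The function $\Psi$ is homogeneous and superadditive, and hence concave.

\begin{lemma}\label{rounding}
For every integral $y\ge0$, we have $\Psi(y)-O(R^3)\le U(y)\le\Psi(y)$, where the hidden constant depends only on $M$.
\end{lemma}
\begin{proof}
Only the first inequality needs proof. Take an optimal plan for $ty$. There are $O(1)$ ways $\omega$ to split a group of some kind into parts of given kinds. Let $z_\omega$ count the resulting parts by kind, and suppose that the plan splits $ta_\omega$ groups in way $\omega$. Suppose that it has $t\alpha_c$ cells of type $c$, and let $V_c$ be their mean score. Then
\[
\sum_c\alpha_c\,c=\sum_\omega a_\omega z_\omega,\qquad \sum_c\alpha_cV_c=U(ty)/t .
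\]
These are $O(1)$ linear equations in the nonnegative numbers $\alpha_c$. By Carath\'eodory's theorem, we may replace $\alpha$ by a solution with $O(1)$ nonzero entries.

Now start from $y$. Split $\lfloor a_\omega\rfloor$ groups in way $\omega$, and try to assemble $\lfloor\alpha_c\rfloor$ cells of each type $c$. At most $O(1)$ parts are lacking, so this succeeds after giving up $O(1)$ cells. Put each unused copy in a cell by itself. Since $V_c\le R^3$, the value of this plan is at least $U(ty)/t-O(R^3)$.
\end{proof}

For $m\in\{1,2,4,\dots,M\}$, let $y_m$ consist of one group of kind $(\lceil m/2\rceil,\lfloor m/2\rfloor)$, called a \emph{left half}, and one of kind $(\lfloor m/2\rfloor,\lceil m/2\rceil)$, called a \emph{right half}. These two kinds differ only for $m=1$. When $m\le M/2$, giving both halves the same word merges them into a group of kind $(m,m)$, called a \emph{whole}. Thus $y_{2m}$ consists of two wholes. For rational $x\in[0,1]$ define
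\[
\Phi(x)=\frac1{2m\ell}\,\Psi\Bigl(\frac x2\,y_{2m}+(1-x)\,y_m\Bigr).
\]
This is the best mean score per node when a fraction $x$ of the halves are merged.

\begin{lemma}\label{gain}
There is a constant $g\in(0,1)$ such that for every large $\ell$ some $m\le M/2$ satisfies
\[
\Phi(x')-\Phi(x)\ge g\,(x'-x)\qquad\text{for all rational }0\le x\le x'\le g .
\]
\end{lemma}
\begin{proof}
Choose a rational $g>0$ with $4g\le\eta/(2\log_2M)$, and let $f(m)=\Psi(y_m)/(2m\ell)$. By Fact~\ref{extremes}, $f(M)-f(1)\ge\eta/2$. Hence for some $m$,
\[
\Phi(1)-\Phi(0)=f(2m)-f(m)\ge4g .
\]
Deleting all copies of the wholes from a plan and applying Fact~\ref{lipschitz} shows that $\Phi(x)\le\Phi(0)+2x$. Therefore $\Phi(1)-\Phi(g)\ge2g$. By concavity, the slope of every chord over $[0,g]$ is at least the slope of the chord over $[g,1]$.
\end{proof}

From now on $m$ is as in Lemma~\ref{gain}. Finally, we replace random words by a fixed dictionary.

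\begin{lemma}\label{dictionary}
Let $q$ be bounded by a fixed polynomial in $\ell$. For large $\ell$ there are words $w_1,\dots,w_q$ with the following property. Whenever the $j$ groups of a cell receive words $w_i$ with distinct indices, the score of the cell is within $j\ell^{2/3}$ of its mean score.
\end{lemma}
\begin{proof}
Choose the words independently at random. For fixed kinds and indices, the score is a function of at most $j\ell$ independent blocks. Changing one block changes at most $M(4L+4)$ nodes, and hence changes the score by $O(1)$. By the bounded differences inequality~\cite{mcdiarmid}, the property fails with probability at most $2\exp(-\Omega(j\ell^{1/3}))$. There are at most $((M+1)^2q)^j$ choices of kinds and indices. For large $\ell$, the failure probabilities summed over these choices and over all $j\ge1$ total less than $1$.
\end{proof}

\section{An Explicit Spatial Code}

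The dictionary will have constant size, so a long chain must use each word many times. In this section we arrange the repetitions so that no folding can bring many unintended pairs together. The result plays the role of the spatial codes of~\cite{nsz}, and it is deterministic.

Suppose that we are given a list of strings and take several duplicates of each. Two letters are \emph{twins} if they occupy the same position in duplicates of the same list entry. Every letter is its own twin.

\begin{lemma}\label{code}
Let $\rho$ be a sufficiently large fixed integer and let $q=\rho^{18}$. Given $N$ and $T_0$, we can construct in time polynomial in $NT_0$ a list of $N$ strings over $\{1,\dots,q\}$, of a common length $T$ divisible by $T_0$, with the following property.

Take at most $M$ duplicates of each string, and place all their letters on distinct sites so that consecutive letters are within distance $\rho$. Say that a letter \emph{clashes} if it is within distance $\rho$ of an equal letter that is not its twin. Then the fraction of letters that clash is $O(M/\log\rho)$, with an absolute hidden constant.
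\end{lemma}

We use the expanders of Guruswami, Umans, and Vadhan~\cite{guv}, with their parameter $\alpha$ equal to $1$. For all $K_0\le N_0$ and $\delta>0$, they construct a polynomial-time computable map $\Gamma$ from $\{1,\dots,N_0\}$ to strings of length
\[
D_0=O\bigl((\log N_0\,\log K_0/\delta)^2\bigr)
\]
over an alphabet of size at most $D_0^2K_0^2$. For every set $A$ with $|A|\le K_0$, the strings $\Gamma(a)$ with $a\in A$ together contain at least $(1-\delta)D_0|A|$ distinct symbols.

\begin{proof}
Let $\rho_i=\rho^{2^i}$, $\Sigma_i=\{1,\dots,\rho_i^{18}\}$, and $\delta_i=1/\log\rho_i$. For $i\ge1$, take the map $\Gamma_i$ with $N_0=\rho_i^{18}$, $K_0=\rho_i^3$, and $\delta=\delta_i$. Its strings have length $D_i=O(\log^6\rho_i)\le\rho_i^{1/8}$. Its alphabet has size at most $\rho_i^9=|\Sigma_{i-1}|$, so we regard it as a map $\Sigma_i\to\Sigma_{i-1}^{D_i}$. Note that $D_1\cdots D_i\le\rho_i^{1/4}$.

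Let $j\ge0$ be least with $|\Sigma_j|\ge NT_0$. Start with $N$ strings of length $T_0$ over $\Sigma_j$ in which all $NT_0$ symbols are different. Apply $\Gamma_j,\Gamma_{j-1},\dots,\Gamma_1$ in turn, letter by letter. This takes polynomial time because $|\Sigma_j|\le\max(q,(NT_0)^2)$.

Now consider a placement. The letters of the intermediate strings over $\Sigma_i$ are \emph{level-$i$ letters}, and each is the parent of $D_i$ letters of level $i-1$. Locate a level-$i$ letter at the site of its first level-$0$ descendant. It is then within distance $\rho\rho_i^{1/4}\le\rho_i^{3/4}$ of each child. Say that it clashes if it is within distance $\rho_i$ of an equal level-$i$ letter that is not its twin. Let $c_i$ be the fraction of level-$i$ letters that clash. Then $c_j=0$, and it suffices to prove
\begin{equation}\label{recursion}
c_{i-1}\le c_i+9\rho_i^{-1/4}+2M\delta_i .
\end{equation}

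For each clashing letter $b$ of level $i-1$, choose a letter $b'$ that it clashes with. Their parents are within distance $3\rho_i^{3/4}$. By Fact~\ref{grid}, we can fix a $\rho_i$-grid that separates the two parents for at most a fraction $9\rho_i^{-1/4}$ of the letters $b$. Set these letters aside, and also set aside the letters whose parent clashes. This accounts for the first two terms of~\eqref{recursion}.

Consider one cube of the grid, and let $A$ be the set of symbols of the level-$i$ letters in it. Then $|A|\le\rho_i^3$. By expansion, at most $2\delta_iD_i|A|$ pairs $(a,t)\in A\times\{1,\dots,D_i\}$ share their symbol $\Gamma_i(a)_t$ with another pair.

Let $b$ be a remaining clashing letter with parent in this cube. It determines a pair $(a,t)$, namely the symbol of its parent and its position under that parent. The pair determined by $b'$ is different. Otherwise the parents would be equal, hence twins because the parent of $b$ does not clash, and then $b$ and $b'$ would be twins. So $(a,t)$ is one of the pairs just counted. Each pair comes from at most $M$ remaining letters $b$, since their parents are all twins. Summing over the cubes gives the last term of~\eqref{recursion}.
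\end{proof}

\section{Subgraphs with Small Components}

By Fact~\ref{grid}, a graph drawn in $\Z^3$ with short edges falls into small components after a few edges are deleted. In this section we show that it is hard to find the densest subgraph with small components. It is essential that the gap does not depend on the bound on component size. Graphs may have parallel edges.

\begin{lemma}\label{graphs}
There are integers $\Delta\ge s\ge2$ and a constant $\beta\in(0,1)$ such that, for every fixed $S$, it is NP-hard to distinguish the following two cases for a graph $G=(V,E)$ of maximum degree at most $\Delta$.
\begin{enumerate}
\item[(Y)] $V$ can be partitioned into cliques of size $s$.
\item[(N)] Every subgraph whose components have at most $S$ vertices has at most $(1-\beta)(s-1)|V|/2$ edges.
\end{enumerate}
\end{lemma}

We reduce from three-dimensional matching with bounded occurrences. Petrank~\cite{petrank} proved that there are constants $d$ and $\gamma\in(0,1)$ for which the following is NP-hard. We are given a set $X$ and a family of triples from $X$, with each element in at most $d$ triples. We must distinguish the case that some triples partition $X$ from the case that every set of disjoint triples covers at most $(1-\gamma)|X|$ elements. The reduction uses the standard device of replacing each element by many points and connecting them sparsely at random, which removes short cycles (see e.g.~\cite{fv}).

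\begin{proof}
Set
\[
\xi=\frac{\gamma}{4d},\qquad \zeta=\frac{\xi^2}{8},\qquad \delta=\frac{\gamma\zeta}{100d},\qquad r=\Bigl\lceil\frac{3d^2}{\delta^2}\Bigr\rceil,
\]
and let $s=3r$, $\Delta=3dr$, and $\beta=\gamma\zeta/10$.

\emph{The construction.} Given $S$, we choose a multiple $k$ of $r$ and $d$ partitions of $\{1,\dots,k\}$, each into $k/r$ numbered classes of size $r$. Any two of the partitions define a bipartite graph, whose vertices are their classes and whose edges are the $k$ points. We require the following.
\begin{enumerate}
\item[(i)] Any union of at least $\xi k/r$ classes of one partition shares at least $\xi^2k/2$ points with any such union from another.
\item[(ii)] At most $\delta k$ points are \emph{exceptional}, meaning that they lie on a cycle of length at most $S$ in one of the bipartite graphs.
\end{enumerate}
Independent random partitions have both properties with high probability as $k\to\infty$. By Hoeffding's inequality for sampling without replacement~\cite{hoeffding}, (i) fails with probability at most $d^24^{k/r}e^{-\xi^4k/2}$, and $r\ge4/\xi^4$. For (ii), the expected number of cycles of length at most $S$ is bounded independently of $k$. We fix one such choice, which has constant size.

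Let $V=X\times\{1,\dots,k\}$. For each element $a$, assign different partitions of $\{a\}\times\{1,\dots,k\}$ to the triples containing $a$. For each triple and each $i\le k/r$, add a clique on the $3r$ vertices in the $i$th classes of its three assigned partitions. Each vertex lies in at most $d$ of these cliques. If some triples partition $X$, their cliques give case~(Y).

\emph{The other case.} Suppose that disjoint triples cover at most $(1-\gamma)|X|$ elements. Let $G'$ be a spanning subgraph whose components have at most $S$ vertices. A \emph{piece} of one of our cliques is its intersection with a component of $G'$. A piece is \emph{large} if it has at least $\delta r$ vertices, and \emph{full} if it has at least $(3-\zeta)r$. There are at most $d|V|/(\delta r)$ large pieces. Call a vertex \emph{shared} if it lies in two large pieces.

We first show that there are few shared vertices. Fix an element $a$ and two triples containing it. Form a graph whose nodes are the large pieces of the cliques of these two triples. For each nonexceptional point $i$ such that $(a,i)$ lies in two of these pieces, join them by an edge. This graph is a forest. Indeed, the edges of a cycle would be distinct vertices of one component of $G'$, so there would be at most $S$ of them. They would form a closed trail in one of the bipartite graphs, and would therefore be exceptional. Each piece is a node of at most $3d$ such forests, so the number of shared vertices is at most
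\[
\delta|V|+3d\cdot\frac{d|V|}{\delta r}\le2\delta|V| .
\]

Call a triple \emph{popular} if at least $\xi k/r$ of its cliques have a full piece. Suppose that an element $a$ lies in two popular triples. By (i), at least $\xi^2k/2-2\zeta k=2\zeta k$ vertices $(a,i)$ are shared. Hence there are at most $\delta|X|/\zeta$ such elements. Removing the popular triples that contain them leaves disjoint triples, so the popular triples cover at most
\[
(1-\gamma)|X|+3d\delta|X|/\zeta=(1-0.97\gamma)|X|
\]
elements. The full pieces of the other triples cover at most $\xi d|V|=\gamma|V|/4$ vertices. Thus at least $\gamma|V|/2$ vertices lie in no full piece.

The degree of a vertex in $G'$ is at most the total size of its pieces. For a shared vertex this is at most $3dr$. For any other vertex it is at most $3r+d\delta r$, and at most $(3-\zeta)r+d\delta r$ if the vertex lies in no full piece. So the average degree of $G'$ is at most
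\[
3r-\tfrac12\gamma\zeta r+7d\delta r=3r-0.43\gamma\zeta r\le(1-\beta)(3r-1).
\]
This is case~(N).
\end{proof}

\section{Chains That Are Hard to Fold}

We now prove Theorem~\ref{main} by a reduction from Lemma~\ref{graphs}. The argument runs as follows.
\begin{enumerate}
\item Each vertex becomes a long strand of words separated by $P$ nodes, and the strands of adjacent vertices contain matching words.
\item In every folding, the scores of cells are close on average to their mean scores (Lemma~\ref{typical}).
\item In case~(N), there is no room to bring many matching words together (Lemma~\ref{upper}).
\item In case~(Y), the strands of each clique can run side by side and realize an optimal plan (Lemma~\ref{lower}).
\end{enumerate}

Fix an integer $D\ge\Delta/g$ and put $x_1=(s-1)/D\le g$. These constants do not depend on $\ell$. Set
\[
\tau=2\ell^9,\qquad \rho=2Dm(2\tau+\ell+1),\qquad q=\rho^{18},\qquad S=\rho^6,
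\]
and take the dictionary $w_1,\dots,w_q$ of Lemma~\ref{dictionary}. Let $G=(V,E)$ be an instance of Lemma~\ref{graphs} for this $S$.

Give every vertex $D$ \emph{left ports} and $D$ \emph{right ports}. For each edge $vv'$ make two \emph{links}, one joining a left port of $v$ to a right port of $v'$, and one joining a left port of $v'$ to a right port of $v$. No port is used twice. A \emph{channel} is a link or an unused port. Apply Lemma~\ref{code} with $T_0=\ell^6|V|$ to obtain a string of length $T$ for each channel. We call $t\in\{1,\dots,T\}$ a \emph{time}. If the $t$th letter of a channel's string is $i$, then each port of that channel \emph{carries} $w_i$ at time $t$.

For a vertex $v$ and a time $t$, define the string $B(v,t)$ by going through the ports of $v$ in a fixed order. For each port, write $m$ copies of the word $w$ that it carries, with the parities of a left half or a right half according to the port. Here
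\[
\text{an even copy is written }P^{\tau}wP^{\tau+1},\qquad\text{an odd copy is written }P^{\tau+1}wP^{\tau}.
\]
Then $B(v,t)$ has length $\rho$. The \emph{strand} of $v$ is $B(v,1)\cdots B(v,T)$. The chain $\sigma$ consists of all the strands, with $P^{20\tau T}$ inserted between consecutive strands. Every copy starts at a node of its prescribed parity. We call the maximal stretches of $\sigma$ outside the copies \emph{tethers}.

The chain has $K=2Dm|V|T$ copies, and its length is $n\le13\tau K$. The copies belonging to one channel at one time form a group. This group is a whole for a link, and a half for an unused port. In what follows, the terms $o(\ell K)$ are uniform over all graphs $G$ and all foldings.

\begin{lemma}\label{typical}
Consider a folding of $\sigma$ and a family of disjoint cells made of its copies. Suppose that the folding places each cell within a cube of side $R$. Then the sum of their scores differs from the sum of their mean scores by $o(\ell K)$.
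\end{lemma}
\begin{proof}
Follow one of the $m$ copies of a port through the times $1,\dots,T$. The dictionary indices spell the string of the channel, and the first nodes of successive copies are within distance $\rho$. Each string arises at most $2m\le M$ times in this way. By Lemma~\ref{code}, only $O(K/\log\rho)=o(K)$ copies clash.

If two groups of a cell have the same index, all their copies in that cell clash, because $R\le\rho$. Give all such groups new indices so that the indices within each cell are distinct. This is possible because $q\ge R^3$. By Fact~\ref{lipschitz}, the sum of the scores changes by $o(\ell K)$. By Lemma~\ref{dictionary}, the new sum is within $K\ell^{2/3}$ of the sum of the mean scores.
\end{proof}

\begin{lemma}\label{upper}
In case~(N), $\opt(\sigma)\le\bigl(\Phi(x_1)-g\beta x_1/2\bigr)\ell K+o(\ell K)$.
\end{lemma}
\begin{proof}
Take any folding. It has at most $\ell K$ contacts, and the one or two copies involved in a contact have combined diameter at most $2\ell$. By Fact~\ref{grid}, there is an $R$-grid such that, for all but $6K$ contacts, these copies lie entirely in one cube.

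The copies lying entirely in a given cube form a cell. To obtain the escape paths, follow the tether from each endpoint until it first reaches the boundary of the cube. This takes fewer than $R^3<\tau$ steps. A tether between two copies has at least $2\tau$ nodes, so the escape paths are disjoint. By Lemma~\ref{typical}, the number of contacts is at most the sum of the mean scores of these cells, plus $o(\ell K)$.

Say that a link is \emph{kept} at time $t$ if some cell contains time-$t$ copies from both of its ports. Fix $t$, and place each vertex $v$ at the site of the first node of $B(v,t)$. An edge of $G$ with a kept link then has length at most $3\rho$. By Fact~\ref{grid}, some $\rho^2$-grid cuts at most a fraction $9/\rho$ of these edges. Those not cut form a subgraph whose components have at most $\rho^6=S$ vertices. Each edge has two links, so for large $\ell$ the number of links kept at time $t$ is at most
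\[
\frac{(1-\beta)(s-1)|V|}{1-9/\rho}\le(1-\beta/2)\,x_1D|V| .
\]

Whenever a link is not kept, regard its whole as two separate halves. No cell meets both halves, so no mean score changes. Add a singleton cell for each copy that is not yet in a cell. We obtain a plan for $xD|V|T$ wholes and $(1-x)D|V|T$ pairs of halves, where $x\le(1-\beta/2)x_1$. Its value is at most $\ell K\Phi(x)$, and Lemma~\ref{gain} gives $\Phi(x)\le\Phi(x_1)-g\beta x_1/2$.
\end{proof}

\begin{lemma}\label{lower}
In case~(Y), $\opt(\sigma)\ge\Phi(x_1)\ell K-o(\ell K)$.
\end{lemma}
\begin{proof}
Divide the times into \emph{windows} of $\ell^6=R^3$ consecutive times. Consider one clique of the partition and one window. Together they have $2Dms\ell^6$ copies. Treat the links inside the clique as wholes and all other ports as halves. Every vertex has between $s-1$ and $\Delta$ left ports linked inside the clique, and equally many right ports. So the merged fraction lies in $[x_1,g]$. By Lemmas~\ref{rounding} and~\ref{gain}, these copies have a plan of value at least
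\[
2Dms\ell^7\,\Phi(x_1)-O(\ell^6).
\]
Over all cliques and windows, the mean scores add up to at least $\Phi(x_1)\ell K-O(K)$. Choose an optimal packing of every cell. By Lemma~\ref{typical}, it remains to construct a folding of $\sigma$ that contains a translate of each of these packings. We route the tethers in three steps.

\emph{Step 1: turning the escape paths upward.} Use coordinates $(x,y,z)$ in which the cube of a packing is $\{1,\dots,R\}^3$. Assign the last site $(x,y,z)$ of each escape path to one face containing it, and extend the path as follows.
\begin{itemize}
\item From the top face, go straight up.
\item From a side face, go outward $R+1-z$ steps and then up.
\item From the bottom face, go down to $(x,y,x-R)$, across to $(3R+1-x,y,x-R)$, and then up.
\end{itemize}
The extensions from any one face are parallel or nested, and those from different faces occupy disjoint regions. So the paths remain disjoint, and each now ends in a vertical ray.

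Translate the result, preserving the parity of sites, so that all rays have $x,y\in[1,5R]$. Shift the ray at $(x,y)$ horizontally to $(2x,y)$ at height $z_0-x$, where $z_0-5R$ is just above everything but the rays. Rays with larger $x$ move first, so there are no collisions. Higher up, do the same for $y$. The packing now lies in a box of side $O(R)$, and its rays leave the top of the box at even $x$ and even $y$.

\emph{Step 2: placing the boxes.} Using translations whose coordinates are all even, put the boxes just below the plane $z=0$, leaving gaps of width at least $4$ between them. The boxes of one clique form a row parallel to the $x$-axis, starting near $x=0$ and ordered by window. A window has $O(\ell^6)$ cells, so it takes up length $O(\ell^8)$. Space the rows $4\tau$ apart in the $y$-direction.

\emph{Step 3: joining the rays.} A tether between two copies must join two rays, say at $(x,y)$ and $(x',y')$ with $x\le x'$. We give it a positive height, stop both rays at that height, and join them in the horizontal plane by the path
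\[
(x,y),\ (x-1,y),\ (x-1,y^*),\ (x'+1,y^*),\ (x'+1,y'),\ (x',y').
\]
Here $y^*>y,y'$ is outside every row. Each interior site of this path has odd $x$-coordinate or lies outside the rows, so the path avoids all other rays. Increasing $y^*$ by one lengthens the route by two. The length of the route has the correct parity, because each copy starts on a site of its prescribed parity. Hence the route can be made exactly as long as the tether, provided that it is not too long for the least allowed $y^*$.

A tether within a strand has between $2\tau$ and $2\tau+2$ nodes, and joins rays in the same or consecutive windows of one row. Using $O(\ell^6)$ heights, we can give different heights to any two such tethers that start at most two windows apart in the same row. With $y^*$ just beyond the row, the whole route, including its escape paths, has $O(\ell^8)<2\tau$ nodes. We increase $y^*$ by at most $\tau+1$, which does not reach the next row. These routes are therefore disjoint.

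Give each of the $|V|-1$ tethers between strands a height of its own, directly above those already used, and take $y^*$ beyond the last row. The shortest such route has at most $(8\tau+2)|V|+O(\ell^8T)<20\tau T$ nodes, so it too can be given the correct length. Finally, the first and last tethers of $\sigma$ simply follow their rays upward.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\theta=g\beta x_1/8$, which does not depend on $\ell$. Fix $\ell$ so large that all the lemmas apply and that the error terms in Lemmas~\ref{upper} and~\ref{lower} are at most $\theta\ell K$. Fix a rational number $c$ between $\Phi(x_1)-3\theta$ and $\Phi(x_1)-2\theta$. The numbers $\ell$, $m$, $S$, and $c$ and the dictionary are now finite objects independent of $G$. So $\sigma$ and $k=\lfloor c\ell K\rfloor$ can be computed from $G$ in polynomial time. In case~(N) we have $\opt(\sigma)\le k$, and in case~(Y) we have $\opt(\sigma)\ge k+\theta\ell K$. Since $n\le13\tau K$, the theorem holds with $\varepsilon=\theta\ell/(13\tau)$.
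\end{proof}

\begin{cor}\label{noptas}
It is NP-hard to find a folding of a given chain $\sigma$ on the cubic lattice with at least $(1-\varepsilon/4)\opt(\sigma)$ contacts.
\end{cor}
\begin{proof}
Since $\opt(\sigma)\le3n$, such a folding is within $3\varepsilon n/4$ contacts of optimal.
\end{proof}

For $\lambda>1$, the \emph{partition function} $Z_\lambda(\sigma)$ is the sum of $\lambda^{\text{number of contacts}}$ over all foldings of $\sigma$ up to translation. Large $\lambda$ corresponds to low temperature.

\begin{cor}\label{partition}
For every fixed rational $\lambda>24^{1/\varepsilon}$, it is NP-hard to approximate $Z_\lambda(\sigma)$ within a factor of $2^n$.
\end{cor}
\begin{proof}
We have $\lambda^{\opt(\sigma)}\le Z_\lambda(\sigma)\le6^n\lambda^{\opt(\sigma)}$. So the values in the two cases of Theorem~\ref{main} are separated by a factor greater than $4^n$.
\end{proof}

\section{Conclusions and Directions for Future Work}

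We have shown that the hardness of the 3D H-P model is not a matter of the last few contacts. It is NP-hard to approximate
\begin{enumerate}
\item the optimal number of contacts, within some constant factor,
\item the ground-state energy per monomer, within some constant, and
\item the low-temperature partition function, within a factor of $2^n$.
\end{enumerate}

Several questions remain. The best achievable approximation ratio lies somewhere between roughly $3/8$ and $1-\varepsilon/4$. Our constants are far too weak to say anything about chains of realistic length, and a substantial explicit bound would probably require understanding the optimal packings that our proof avoids.

Our proof does not cover the square lattice. It routes tethers over one another freely, which is impossible in the plane. For other 3D lattices, such as the face-centered cubic lattice proposed for study in~\cite{abdmss}, the main missing ingredient is an analogue of Fact~\ref{extremes}: a distribution of words for which repeated copies fold strictly better than independent ones.

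Finally, our chains have long flexible tethers and are not designed to fold uniquely. We therefore do not answer the question of Aichholzer et al.~\cite{abdmss} whether folding remains hard for chains with a unique optimal folding. One can now ask that question for approximate folding as well.

\end{document}
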